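\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{definition}
 \newtheorem{defn}{Definition}
 \newtheorem{conj}{Conjecture}
 \newtheorem{const}{Construction}
\theoremstyle{plain}
 \newtheorem{add}{Addendum}
 \newtheorem{lemma}{Lemma}
 \newtheorem{prop}{Proposition}
 \newtheorem{thm}{Theorem}
\theoremstyle{remark}
 \newtheorem{exa}{Example}
 \newtheorem{rem}{Remark}

\title{Nonexistence of SYZ sections\\ and boundedness of the torus index}
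\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth simply connected affine log Calabi--Yau threefold
with maximal boundary on which no SYZ fibration can have a section,
even a continuous one. The obstruction is the divisibility of the torus class.
We prove that in dimension three it is bounded by a universal constant.
\end{abstract}

\section{Introduction}

The problem is stated in terms of the following two notions. The ground field is $\C$.

\begin{defn}\label{cy}
Let $U=\Spec R$ be a normal affine variety of dimension $n$ and let $\Omega$ be
a generator of $\omega_U$. For a prime divisor $E$ on any birational model of $U$,
put $a(E)=1+\ord_E\Omega$. Call $E$ an {\em lc place\/} if $a(E)=0$.
The variety $U$ is {\em affine log Calabi--Yau\/} if
\begin{description}
\item[\rm (1)]
$a(E)\ge0$ for every $E$, and $a(E)>0$ if $E$ has a center on $U$; and
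\item[\rm (2)]
every nonconstant $f\in R$ has a pole along some lc place.
\end{description}
\end{defn}

\begin{defn}\label{index}
A {\em corner\/} of $U$ is a smooth point of a birational model, together with
regular parameters $z_1,\dots,z_n$, at which $\Omega$ is a unit times
$dz_1/z_1\wedge\dots\wedge dz_n/z_n$.
We say that $U$ has {\em maximal boundary\/} if it has a corner.
Take $\Q$-linearly independent weights $w_1,\dots,w_n>0$. For small $\ep>0$, the torus
$$
T=\{|z_i|=\ep^{w_i},\ i=1,\dots,n\}
$$
lies in $U$. Its class $\gamma\in H_n(U,\Z)$ is the {\em torus class}.
The {\em torus index\/} $\iota(U)$ is the nonnegative generator of the group
$\{\eta(\gamma)\mid\eta\in H^n(U,\Z)\}$. A point has index $1$.
\end{defn}

By Lemma~\ref{class} below, $\gamma$ is well defined up to sign and $\iota(U)>0$.
The group $H_n(U,\Z)$ is free, so $\iota(U)$ is the largest integer dividing $\gamma$.

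\begin{exa}\label{exa}
(1) A {\em positive pair\/} $(M,D)$ is a smooth projective variety with a simple
normal crossing (snc) anticanonical divisor which is the support of an ample divisor.
Then $M\setminus D$ is affine log Calabi--Yau. It has maximal boundary if $D$ has
a $0$-dimensional stratum. This is the setting of \cite{HK} and \cite{P}.

(2) A positive surface pair with maximal boundary has index $1$.
Indeed, evaluation on $\gamma$ is the boundary map $H_2(M,D)\to H_1(D)=\Z$,
which is surjective because $M$ is rational.

(3) Let a generator of $\Z/d$ act on $\C^*\times(\C^*)^d\times(\C^*)^d$ by a primitive
$d$-th root of unity on the first factor and by the cyclic shift on the other two.
The action is free and preserves the standard form, and the quotient $U$ is affine
log Calabi--Yau. A fine enough invariant smooth projective fan has a maximal cone with trivial
stabilizer, and this cone gives a corner of $U$. So $\gamma$ is the image of the compact
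torus. That torus covers, with degree $d$, a closed oriented manifold onto which $U$ retracts.
Hence $\iota(U)=d$.
\end{exa}

In its usual form the Strominger--Yau--Zaslow conjecture predicts torus fibrations
{\em with sections\/} \cite{SYZ} \cite[Conjecture~1.1]{Ch}.
Its log Calabi--Yau version is discussed in \cite{A} and \cite{HK}.
There the fibers have class $\gamma$ and are mirror to points, while a section
should be mirror to the structure sheaf.
Homological mirror symmetry is a theorem for surfaces \cite{HKt}.
In higher dimensions Pomerleano \cite{P} proves it over the smooth locus of the
intrinsic mirror, assuming that a Floer theoretic substitute for a section exists.
This leaves the question whether every positive pair with maximal boundary has an SYZ
fibration with a section. The answer is no, already in the first dimension
allowed by Example~\ref{exa}, (2).

\begin{thm}[Nonexistence of sections]\label{main}
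There exists a positive pair $(M,D)$ of dimension $3$ with maximal boundary such that
$U=M\setminus D$ is simply connected and $\iota(U)=2$.
The variety $U$ is an intersection of three quadrics in $\A^6$.
\end{thm}

\begin{add}\label{nosection}
Let $n\ge3$ and $U_n=U\times(\C^*)^{n-3}$.
Let $f$ be a proper continuous map from $U_n$ to a topological $n$-manifold without boundary.
Suppose that near some point of the base $f$ is a fiber bundle whose fiber is a torus of class
$\pm\gamma$. Then $f$ has no continuous section.
\end{add}

In general the degree of a multisection is a multiple of $\iota(U)$.
By Example~\ref{exa}, (3), a bound on the index has to depend on the dimension.
In a fixed dimension our varieties are not bounded: consider
$\{xy=f(z_1,z_2)\}\subset\A^2\times(\C^*)^2$ for general Laurent polynomials $f$
of growing degree. Nevertheless we have the following.

\begin{thm}[Boundedness of the torus index]\label{bounded}
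There exists a positive integer $c$ such that $\iota(U)$ divides $c$ for every
affine log Calabi--Yau variety $U$ with maximal boundary and of dimension $\le3$.
\end{thm}

\begin{rem}
(1) A K3 surface of degree $2k$ with $d^2|k$ has maximal degenerations whose vanishing
cycle has divisibility $d$ in the primitive cohomology \cite{Sc}.
For $d>1$ this obstructs Lagrangian sections, although the cycle is a primitive
homology class. The boundary in Theorem~\ref{main} is modelled on the case $k=4$, $d=2$.
It is a pair of Veronese surfaces linked by three quadrics, a classical configuration
(cf. \cite{Co}).

(2) Yuan \cite{Y} has found exact K\"ahler forms on $(\C^*)^n$ with no smooth proper
Lagrangian torus fibration. That obstruction depends on the form.
The one in Theorem~\ref{main} does not, and it allows arbitrary singular fibers.

(3) We do not prove Theorem~\ref{bounded} in dimension $\ge4$. See Section~\ref{open}.
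\end{rem}

Theorem~\ref{main} is proved in Section~\ref{explicit}.
Theorem~\ref{bounded} is proved by induction on the dimension, and for this
singular varieties must be allowed. Call $U$ {\em semiexceptional\/} if
$\ord_Ef\le0$ for every lc place $E$ and every nonzero $f\in R$.
A variety which is not semiexceptional degenerates to one with a $\C^*$-action, and
its index divides that of the quotient (Section~\ref{degeneration}).
A semiexceptional variety is fibered in complements of anticanonical divisors on
canonical Fano varieties (Section~\ref{fibration}).
Both reductions hold in every dimension.
The division into these cases, and the term, are taken from the theory of
complements \cite{B} \cite{Sh}.
Degeneration along an lc place is a standard tool in K-stability \cite{BLX}.

\paragraph{Results used in the proofs.}
Apart from adjunction and basic mixed Hodge theory, we need the following.
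\begin{description}
\item[\rm (A)]
A constructible sheaf of abelian groups on an affine variety of dimension $m$ has
no cohomology in degrees $>m$ \cite[Theorem~3.1.13]{L}.
\item[\rm (B)]
A projective klt pair $(Y,\Delta)$ with $\Delta$ big and $K_Y+\Delta$ effective has a good
minimal model. On a $\Q$-factorial variety of Fano type, multisection rings are finitely
generated, and the MMP for an effective divisor ends with a model on which it is
semiample \cite{BCHM}.
\item[\rm (C)]
Let $(Y,B)$ be a projective $\Q$-factorial dlt pair with $K_Y+B\sim0$ which has
a $0$-dimensional stratum. Then every stratum contains one. Any two of them are joined by a chain of
$1$-dimensional strata, each of which is a $\PP^1$ with exactly two $0$-dimensional
strata \cite[Theorem~4.40]{K}.
The pair is snc near every $1$-dimensional stratum \cite[Section~4]{NXY}.
\item[\rm (D)]
Fano varieties of dimension $\le3$ with canonical singularities are bounded \cite{KMMT}.
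\end{description}

\subsection{Notation and terminology}

Homology and cohomology have integer coefficients unless stated otherwise.
The {\em tube\/} over a cycle in a smooth divisor of a smooth variety is the boundary
of a small normal disc bundle over the cycle.
Taking tubes is adjoint to the residue map in cohomology. The residue map is
Poincar\'e dual to the boundary map in Borel--Moore homology.

A {\em dlt model\/} of $U$ is a projective $\Q$-factorial dlt pair $(Y,B)$,
birational to $U$, with $B=-\dv_Y\Omega\ge0$. Its log discrepancies are the numbers $a(E)$.
The valuations of log discrepancy $0$ are the monomial valuations at the generic points
of its strata. They form a finite rational cone complex $W$, whose rational rays are the lc places.
For a component $E$ of $B$, the residue $\Omega_E$ of $\Omega$ has divisor $-B_E$, where
$B_E=(B-E)\cap E$, and $(E,B_E)$ is dlt.

\section{Technical}\label{technical}

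Let $U=\Spec R$ be affine log Calabi--Yau of dimension $n\ge1$ with maximal boundary.

\begin{lemma}\label{models}
Any finite set of lc places is contained in the boundary of a dlt model $(Y,B)$ such that
$Y$ has Fano type and $Y\setminus B\to U$ is a proper morphism.
There exists $f_0\in R$ with $w(f_0)<0$ for all $w\in W\setminus0$.
\end{lemma}

\begin{proof}
Step~1. {\em A Fano compactification.}
Take a normal projective compactification of $U$ whose boundary is the support of
an effective ample divisor $H$. Take a log resolution $\mu$ with source $\tilde Y$, and let
$D$ be the support of $\mu^*H$.
Then $G=\dv\Omega+D$ is effective by Definition~\ref{cy}, (1).
If $f\in H^0(\tilde Y,kG)$, then $f\in R$ and $f\Omega^k$ is a section of $k(K_{\tilde Y}+D)$.
So $f$ has no pole along an lc place, and is constant.

The divisor $D=(D-\delta\mu^*H)+\delta\mu^*H$ is $\Q$-linearly equivalent to a big klt boundary.
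By (B), $K_{\tilde Y}+D\sim G$ has a good minimal model $Y_1$.
Since $\kappa(G)=0$, exactly the components of $G$ are contracted.
Thus $Y_1$ has Fano type, the image $D_1$ of $D$ is $-\dv\Omega$, and
$\bigcup_kH^0(Y_1,kD_1)=R$.
Let $X$ be the ample model of $D_1$.
Then $B_X=-\dv_X\Omega$ is ample, $X\setminus B_X=U$, and $(X,B_X)$ is lc.

Step~2. Let $\nu\colon(Y,B)\to(X,B_X)$ be a $\Q$-factorial dlt modification which contains
the given lc places. The support of $\nu^*B_X$ is $B$.
As in Step~1, $B$ is $\Q$-linearly equivalent to a big klt boundary, so $Y$ has Fano type.
Let $NB_X$ be very ample and take a general $f_0\in H^0(X,NB_X)$.
Then $w(f_0)=-Nw(B_X)<0$ on $W\setminus0$.
\end{proof}

For an lc place $E$, put
$$
R_k=\{f\in R\mid\ord_Ef\ge k\},\qquad \sR=\bigoplus_{k\in\Z}R_k\,t^{-k}.
$$
On a model of Lemma~\ref{models} containing $E$ we have
$R_k=\bigcup_jH^0(Y,j(B-E)-kE)$.
So $\sR$ and $R_0$ are finitely generated by (B). Both are normal.

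\paragraph{Tori and tubes.}
The weights of Definition~\ref{index} define a monomial valuation $w\in W$.
A nonzero rational function $f$ has a unique leading term $cz^a$ for $w$, and
\begin{equation}\label{leading}
f=cz^a(1+o(1))\ \text{ uniformly on $T$ as }\ep\to0.
\end{equation}
So $T$ lies in any given dense Zariski open set when $\ep$ is small.
Its class there is unchanged if the $z_i$ are multiplied by analytic units.

Let $E=\{z_1=0\}$, and let $T_E\subset E$ be the torus given by $z_2,\dots,z_n$.
Suppose that $\varphi$ is regular at the corner, $\varphi|_E\ne0$ and $w_1>w(\varphi|_E)$.
Then $\varphi$ has no zero on $\{|z_1|\le\ep^{w_1}\}\times T_E$ for small $\ep$.
Hence, for $w_1$ large, $T$ is the tube over $T_E$ inside any given Zariski neighborhood
of the generic point of $E$.
In the same way, $T$ is an iterated tube if $w_1\gg\dots\gg w_n$.
We choose the weights in this way whenever tubes are used.

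\begin{lemma}\label{class}
Any two tori of Definition~\ref{index} can be oriented so that $\Omega$ has the same
nonzero integral over them, and then they are homologous in $U$. Moreover, $\iota(U)>0$.
\end{lemma}

\begin{proof}
Step~1. Take $(Y,B)$ as in Lemma~\ref{models}.
The valuation $w$ has rational rank $n$. So it is monomial at a $0$-dimensional stratum of $B$,
in local equations $z_1',\dots,z_n'$ of the components.
Both $z$ and $z'$ give bases of the value group.
By~(\ref{leading}), $T$ lies in a small polydisc around that stratum, misses $B$, and generates
$H_n$ of the complement of $B$ in the polydisc.
So it is enough to compare the tori at two $0$-dimensional strata of $B$.
By (C) we can suppose that they lie on one stratum $C\simeq\PP^1$, along which $(Y,B)$ is snc.
Up to sign, the two tori are iterated tubes over homologous circles in $C\setminus\{0,\infty\}$.

Step~2. Take a log resolution of $(Y,B)$ which is an isomorphism near a $0$-dimensional
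stratum, and let $\tilde U$ be the preimage of $U$.
Evaluation on the torus is an iterated residue, so it is a morphism of mixed Hodge structures
$H^n(\tilde U,\Q)\to\Q(-n)$. It is nonzero because $\Omega$ is regular on $\tilde U$ and has
nonzero integral.
Let $Z\subset U$ be the set over which $\tilde U\to U$ is not an isomorphism, with preimage $\tilde Z$.
By (A), $H^n(Z)=0$. So the cokernel of $H^n(U)\to H^n(\tilde U)$ embeds in $H^n(\tilde Z)$.
This group has no part of weight $2n$, since $\dim\tilde Z<n$.
Hence the evaluation is nonzero on $H^n(U,\Q)$.
\end{proof}

\section{An even torus class: explicit construction}\label{explicit}

\begin{const}\label{const}
In $\PP^5$ with coordinates $x_1,x_2,x_3,y_1,y_2,y_3$, put
$$
q_1=y_1^2-x_2x_3,\qquad q_2=y_2^2-x_1x_3,\qquad q_3=y_3^2-x_1x_2.
$$
The complete intersection $D_0=\{q_1=q_2=q_3=0\}$ has degree $8$.
It contains the two Veronese surfaces $S_\pm\simeq\PP^2$ parametrized by
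$$
(u_1^2:u_2^2:u_3^2:\pm u_2u_3:\pm u_1u_3:\pm u_1u_2),
$$
with the same sign in all three places. So $D_0=S_+\cup S_-$.
The intersection $C=S_+\cap S_-$ is a triangle of conics $C_i=\{u_i=0\}$.
Add a coordinate $x_0$, take general linear forms $\ell_1,\ell_2,\ell_3$ on $\PP^6$, and put
$$
M_0=\{q_i=x_0\ell_i,\ i=1,2,3\}\subset\PP^6,\qquad U=M_0\setminus D_0\subset\A^6.
$$
Here $D_0=M_0\cap\{x_0=0\}$ is an anticanonical divisor of $M_0$.
\end{const}

\begin{proof}[Proof of Theorem~\ref{main}]
Step~1. {\em Singularities.}
By generic smoothness $U$ is smooth.
The three charts $x_i=1$, $i=1,2,3$, cover $D_0$ and are symmetric.
In the chart $x_1=1$ the last two equations eliminate $x_3$ and $x_2$ near $D_0$.
The first equation becomes
\begin{equation}\label{local}
(y_1-y_2y_3)(y_1+y_2y_3)=x_0\,g,\qquad g|_{D_0}=\ell_1-x_2\ell_2-x_3\ell_3.
\end{equation}
So $M_0$ is singular only at the zeros of $g$ on $C$.
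On the conic $C_2$ these are the zeros of $x_1\ell_1-x_3\ell_3$, which is a general member of
a base point free system of degree $4$.
Thus $g$ has four simple zeros on each conic and none at the vertices of $C$.
At such a zero, the two factors $a,b$ on the left of~(\ref{local}), together with $x_0$ and $g$,
are local coordinates. The point is a node $ab=x_0g$.

Step~2. {\em The positive pair.}
Let $M_1\to M_0$ be the blowup of $S_+$. It is a small resolution of the nodes.
In its two charts over a node we have $x_0=as$ with coordinates $a,s,g$, or
$a=x_0r$ with coordinates $x_0,r,b$.
So the preimage $S_++S_-$ of $D_0$ is anticanonical, and it is snc away from the vertices of $C$.

At a vertex it has the equation $z(z+xy)=0$ in suitable coordinates.
The branches of the double curve are $z=x=0$ and $z=y=0$.
Blow up the first one. The reduced total transform is $xz'(z'+y)=0$ in the chart $z=xz'$, and
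$z(1+x'y)=0$ in the chart $x=zx'$. So it is snc.
It is again anticanonical, because the multiplicity along the branch is $2$.
The second branch becomes a stratum, and blowing up a stratum keeps both properties.

Let $M\to M_1$ be the blowup of the component $C_1$ of the double curve, followed by that of $C_2$.
Let $D$ be the reduced preimage of $D_0$. Then $D$ is snc and anticanonical.
Each of the three blowups has a relatively ample divisor supported on the boundary.
Adding large multiples of the pullbacks, starting from $D_0$, gives an ample divisor with support $D$.
The stratum $C_3$ contains two $0$-dimensional strata.
So $\gamma$ is the double tube over a small circle in $C_3$ around a vertex.

Step~3. {\em Evaluation on $\gamma$ as a boundary map.}
By duality $H^3(U)=H_3(M_0,D_0)$. Consider the maps
$$
H_3(M_0,D_0)\stackrel{\partial}{\to}H_2(D_0)\stackrel{\partial'}{\to}H_1(C)=\Z,
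$$
where $\partial'$ is the Mayer--Vietoris map for $D_0=S_+\cup S_-$.
The map $\partial'$ is surjective, and its kernel is generated by $H_2(S_+)$ and $H_2(S_-)$.
Away from the nodes and vertices $(M_0,D_0)$ is snc, and there $\partial'\partial$ is
dual to the double residue along $S_+$ and $C$.
A generator of $H_1(C)$ crosses the small circle of Step~2 once. Hence
\begin{equation}\label{evaluation}
\eta(\gamma)=\pm\,\partial'\partial\eta\quad\text{for all }\eta\in H^3(U).
\end{equation}
By the Lefschetz theorem, which holds for singular complete intersections as well,
$M_0$ is simply connected and $\deg\colon H_2(M_0)\to\Z$ is an isomorphism.
So the image of $\partial$ is the group of classes of degree $0$ in $H_2(D_0)$.

Step~4. {\em For every $\sigma\in H_2(D_0)$,} $\deg\sigma\equiv\partial'\sigma\pmod2$.
Every class on a Veronese surface has even degree.
So it is enough to find one class $\sigma$ of odd degree with $\partial'\sigma=\pm1$.
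Let $\lambda\subset C$ be the loop of points with nonnegative real coordinates.
It generates $H_1(C)$.
Choose chains $\Delta_\pm$ in $S_\pm$ with boundary $\lambda$, and put $\sigma=\Delta_+-\Delta_-$.

The hyperplane $x_1+x_2+x_3=0$ misses $\lambda$. It cuts $S_\pm=\PP^2$ in the conic
$\Theta=\{\sum u_i^2=0\}$. Thus $\deg\sigma=\Delta_+\cdot\Theta-\Delta_-\cdot\Theta$.
The complement of $\Theta$ retracts onto $\R\PP^2$.
The parity of $\Delta_\pm\cdot\Theta$ is the class of $\lambda$ in
$H_1(S_\pm\setminus\Theta)=H_1(\R\PP^2)=\Z/2$.

In $S_+$ the loop bounds the real triangle $\{u_i\ge0\}$, so its class is $0$.
In $S_-$ it consists of the three real arcs $\{u_i=0,\ u_ju_k\le0\}$.
Its lift to the unit sphere runs through $e_1,-e_2,e_3,-e_1$ and does not close up.
So its class is nonzero, and $\deg\sigma$ is odd.

Step~5. {\em The index.}
By~(\ref{evaluation}) and Step~4, every $\eta(\gamma)$ is even.
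Conversely, $2\sigma-(\deg\sigma)[C_1]$ has degree $0$, and its image under $\partial'$ is $\pm2$.
Hence $\iota(U)=2$.

Step~6. {\em The fundamental group.}
The small resolution $M_1$ is simply connected because $M_0$ is.
So $\pi_1(U)$ is normally generated by meridians of $S_+$ and $S_-$.
Near a node, $U$ is $\{ab=x_0g,\ x_0\ne0\}$, and it retracts onto a circle on which $x_0$ winds once.
The function $x_0$ winds once along each meridian, so the two meridians are conjugate.

The lines on $M_0$ through a node are given by two linear and three quadratic equations on $\PP^5$.
So such a line exists. It does not lie on $D_0$, which contains no lines.
Its strict transform on $M_1$ has intersection number $1$ with $S_++S_-$.
Hence it meets one of these divisors, transversally and once, and the rest of it is a copy of $\A^1$ in $U$.
Thus a meridian is trivial and $\pi_1(U)=1$.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{nosection}]
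The torus class of $U_n$ is the product of that of $U$ and a compact torus.
So it is divisible by $2$.
A section is a closed embedding of the base, and it defines a Borel--Moore class modulo $2$.
The dual class in $H^n(U_n,\Z/2)$ takes the value $1$ on the fiber, a contradiction.
\end{proof}

\begin{rem}
Every oriented, properly embedded Lagrangian in $U$ has even intersection number with $\gamma$.
So its Floer complex with a torus of class $\gamma$ has even Euler characteristic, whereas
$\chi(\sO_V,\sO_p)=1$ for a point $p$ of any variety $V$.
If such tori are mirror to points, then no twisted complex of these Lagrangians is mirror to $\sO_V$.
\end{rem}

\section{Nonsemiexceptional varieties: degeneration}\label{degeneration}

In this section and the next, $U=\Spec R$ is as in Section~\ref{technical}.

\begin{prop}\label{down}
If $U$ is not semiexceptional, then $\iota(U)$ divides $\iota(Q)$ for some
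affine log Calabi--Yau variety $Q$ with maximal boundary and of dimension $n-1$.
\end{prop}

\begin{proof}
Step~1. {\em There exist an lc place $E$ and $g\in R$ such that $\ord_E$ takes a positive value on
$R\setminus0$, $\ord_Eg=0$, and $g$ has a pole along every other lc place.}

Finitely many rational functions separate the points of $W$.
For instance, on a finite affine cover of a dlt model, take generators of the coordinate rings,
generators of the ideals of the strata, and equations of the components at the generic points of the strata.
Write these functions as quotients of elements of $R$.
We get $g_1,\dots,g_r\in R$ such that $w\mapsto(w(g_1),\dots,w(g_r))$ is injective on $W$.
By assumption we can arrange that $w(g_1)>0$ for some $w\in W$.

The map is piecewise $\Q$-linear. So the image of the compact set $\{w(f_0)=-1\}$ is
a finite union of rational polytopes.
Take general positive integers $a_i$, with $a_1$ much larger than the others.
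Then $\sum a_iw(g_i)$ has a positive maximum $b$ on this set, attained at a single point.
That point is rational, so it is proportional to $\ord_E$ for an lc place $E$.
Rescale the $a_i$ to make $b$ an integer, and put $g=f_0^b\prod g_i^{a_i}$.

Step~2. {\em The degeneration.}
Let $R_k$ and $\sR$ be defined by $E$, and put
$$
\sU=\Spec\sR,\quad U_0=\{t=0\}\subset\sU,\quad V=\Spec R_0,\quad Q=\Spec R_0/R_1.
$$
Then $\sU\setminus U_0=U\times\C^*$, and there is a morphism $U_0\to Q$.
The monoid $\ord_E(R\setminus0)$ generates $\Z$ and has elements of both signs, so it is $\Z$.
Take $x,y\in R$ of orders $1,-1$, and put $q=xy$ and $s=x/t$.
We have $R_k[1/q]=x^kR_0[1/q]$ for all $k$.
Write a subscript $q$ for the open set $q\ne0$.
It follows that $V$ is birational to $U$, that $Q\subset V$ is the divisor $E$, and that
$$
\sU_q=V_q\times\C^*,\qquad U_{0,q}=Q_q\times\C^*=\{x=0\},
$$
where $s$ is the coordinate on $\C^*$.

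Step~3. {\em $Q$ is affine log Calabi--Yau with maximal boundary.}
For nonzero $\varphi\in R_1$ we have $R_0[1/\varphi]=R[1/\varphi]$.
So $V\setminus Q$ is open in $U$, and $\dv_V\Omega=-Q$.
Since $g\in R_0$, the only lc place with a center on $V$ is $E$. Thus $(V,Q)$ is plt.
By adjunction $Q$ is normal and klt. The different is $0$ because $K_V+Q$ is Cartier.
So $\Omega_E$ generates $\omega_Q$.

Now view $E$ on a model of Lemma~\ref{models}.
The pair $(E,B_E)$ is dlt, which gives Definition~\ref{cy}, (1).
Elements of $R_0$ restrict to regular functions on $E\setminus B_E$, which gives~(2).
By (C), $E$ contains a $0$-dimensional stratum. It is a corner of both $U$ and $Q$.
We take its tori $T$ and $T_E$ so that $T$ is the tube over $T_E$ in the part of $V_q$ where
$V$ and $Q$ are smooth.

Step~4. {\em From $Q$ to $U_0$.}
Take $\xi\in H^{n-1}(Q)$ with $\xi(T_E)=\pm\iota(Q)$.
Let $j$ denote the inclusion of the set $q\ne0$.
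By (A), $H^{n-1}(Q\setminus Q_q)=0$. So $\xi$ lifts to $H^{n-1}(Q,j_!\Z)$.
Pull the lift back to $H^{n-1}(U_0,j_!\Z)$, and multiply it by the class in $H^1(U_{0,q})$ defined by $s$.
The product lies in $H^n(U_0,j_!\Z)$.
Its image $\eta_0\in H^n(U_0)$ takes the value $\pm\iota(Q)$ on $T_E\times\{|s|=1\}$.

Step~5. {\em From $U_0$ to $U$.}
The Cartier divisor $U_0$ has a class in $H^2_{U_0}(\sU)$.
Its product with $\eta_0$ lies in $H^{n+2}_{U_0}(\sU)$.
By (A), $H^{n+2}(\sU)=0$. So this product is the coboundary of a class
$$
\theta\in H^{n+1}(U\times\C^*)=H^n(U)\otimes H^1(\C^*).
$$
The equality holds because $H^{n+1}(U)=0$.
Write $\theta$ as the product of $\eta\in H^n(U)$ and the class defined by $t$.
Where $\sU$ and $U_0$ are smooth, the residue of $\theta$ is $\pm\eta_0$.
The tube over $T_E\times\{|s|=1\}$ is $T\times\{|s|=1\}$.
Since $t=x/s$, the value of $\theta$ on it is $\pm\eta(T)$.
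Hence $\eta(\gamma)=\pm\iota(Q)$.
\end{proof}

\section{Semiexceptional varieties: lifting from a base}\label{fibration}

\begin{prop}\label{fib}
If $U$ is semiexceptional, then there exist an lc place $E$ and a dominant morphism
$\pi\colon U\to Z$ to a normal affine variety of dimension $m<n$ such that
\begin{description}
\item[\rm (1)]
the generic fiber of $\pi$ is $F\setminus E_F$, where $F$ is a geometrically integral Fano variety
with canonical singularities and $E_F\sim-K_F$ is the prime divisor defined by $E$; and
\item[\rm (2)]
some dlt model $(Y,B)$ containing $E$ has a morphism to a normal compactification $\bar Z$ of $Z$,
the preimage of $\bar Z\setminus Z$ lies in $B$, and this preimage contains every stratum which does not
dominate $\bar Z$.
\end{description}
\end{prop}

\begin{proof}
Step~1. {\em Choice of $E$.}
For an lc place $P$, let $L_P$ be the fraction field of $\{f\in R\mid\ord_Pf\ge0\}$.
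Since $U$ is semiexceptional, $\ord_P$ is trivial on $L_P$.
Since $R$ is normal, $L_P$ is algebraically closed in $\C(U)$.
Let $L$ be one of these fields with maximal transcendence degree $m$. Then $m<n$.
If $\ord_P$ is trivial on $L$, then $L_P\supseteq L$, and so $L_P=L$.
Among these $P$ choose $E$ with the smallest positive integer $-\ord_Ef_0$.
Let $R_k$ and $\sR$ be defined by $E$, and put $Z=\Spec R_0$.

Step~2. {\em The generic fiber.}
Here $R_k=0$ for $k>0$. So $F=\Proj(\sR\otimes_{R_0}L)$ is a normal projective
compactification of the generic fiber. Its boundary $\{t=0\}$ is an ample prime divisor $E_F$,
with valuation $\ord_E$. The form $\Omega$ gives $K_F+E_F\sim0$.
So a divisor $P$ over $F$ has log discrepancy $a(P)+\ord_PE_F$ with respect to $F$.
This is $\ge1$ if $a(P)>0$.
If $a(P)=0$, we use that $\dv_Ff_0-(\ord_Ef_0)E_F$ is effective. It gives
$$
-\ord_Pf_0\le(-\ord_Ef_0)\,\ord_PE_F.
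$$
So $\ord_PE_F\ge1$ by the choice of $E$, and $F$ is canonical.

Step~3. {\em The model.}
Take a model $(Y_0,B_0)$ of Lemma~\ref{models} containing $E$, and run the MMP for $B_0-E$.
It ends with a morphism to $\bar Z=\Proj\bigoplus_jH^0(j(B_0-E))$.
The preimage of $\bar Z\setminus Z$ is the support of the image of $B_0-E$.
Let $(Y,B)$ be a $\Q$-factorial dlt modification of this model which contains $E$.
Suppose that a stratum maps onto a proper subvariety of $\bar Z$ which meets $Z$.
Then an lc place with this center is positive on some nonzero element of $R_0$.
This is impossible because $U$ is semiexceptional.
\end{proof}

Put $d=n-m$. Let $j\colon Z^\circ\to Z$ be a dense smooth open subset over which $\pi$ is
a topological fiber bundle \cite{V}, and put $\sH=(R^d\pi_*\Z)|_{Z^\circ}$.
We shrink $Z^\circ$ when needed.

\begin{lemma}\label{lift}
For every $\xi\in H^m(Z,j_!\sH)$ there exists $\eta\in H^n(U)$ with the same image
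as $\xi$ in $H^m(Z^\circ,\sH)$.
\end{lemma}

\begin{proof}
By (A), the complex $K=j_!j^*R\pi_*\Z$ has no cohomology sheaves in degrees $>d$.
By (A) again, $H^n(Z,K)=H^m(Z,j_!\sH)$. Now apply the natural map $K\to R\pi_*\Z$.
\end{proof}

\begin{prop}\label{conic}
If $d=1$, then $\iota(U)$ divides $2\iota(Q)$ for some affine log Calabi--Yau variety $Q$
with maximal boundary and of dimension $n-1$.
\end{prop}

\begin{proof}
The fiber $F$ is a conic, and $E$ has degree $2$ over $Z$.
Let $\nu\colon Q\to Z$ be the normalization of $Z$ in $\C(E)$, with involution $\sigma$.
By Proposition~\ref{fib}, (2), $E\setminus B_E$ is the preimage of $Z$ in $E$.
So it is proper and birational over $Q$.
Hence $Q$, with the form $\Omega_E$, is affine log Calabi--Yau.
It has maximal boundary by (C).
By the residue theorem $\sigma^*\Omega_E=-\Omega_E$.
So $\sigma_*\gamma_Q=-\gamma_Q$ by Lemma~\ref{class}, where $\gamma_Q$ is the torus class of $Q$.

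Take $\xi\in H^m(Q)$ with $\xi(\gamma_Q)=\iota(Q)$.
By (A), $\xi$ vanishes over $Z\setminus Z^\circ$, so it lifts to $H^m(Z,j_!j^*\nu_*\Z)$.
Over $Z^\circ$ the residue along $E$ identifies $\sH$ with $(1-\sigma)\nu_*\Z$.
Apply $1-\sigma$ to the lift, and then Lemma~\ref{lift}.
We get $\eta\in H^n(U)$ whose residue over $Z^\circ$ is $\xi-\sigma^*\xi$.
Since $\gamma$ is the tube over $\gamma_Q$, we have $\eta(\gamma)=\pm2\iota(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
It is enough to bound $\iota(U)$ from above. We use induction on $n$.
By Propositions~\ref{down}--\ref{conic}, we can suppose that $U$ is semiexceptional and that
either $m=0$, or $m=1$ and $n=3$.

Step~1. {\em The case $m=0$.}
By (D), the pairs $(F,E_F)$ form a bounded family.
Stratify its base so that, over each piece, the family has a simultaneous log resolution and
is topologically locally trivial \cite{V}.
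On the resolution, the points where $n$ lc places meet form a finite \'etale cover of the piece.
So $\pm\gamma$ is locally constant, and $\iota(U)$ takes finitely many values.

Step~2. {\em The case $m=1$, $n=3$: reduction to monodromy.}
The curve $\bar Z$ is dominated by a variety of Fano type, so it is $\PP^1$.
A semiexceptional variety has no nonconstant units, by Definition~\ref{cy}, (2).
Hence $Z=\A^1$, with a coordinate $t$.
A general fiber is $U_t=F_t\setminus E_t$, where $F_t$ is a Du Val del Pezzo surface.
In particular $-K_{F_t}$ is Cartier, of degree $\le9$.

Take a $0$-dimensional stratum of $B$ which lies on $E$. It lies over $t=\infty$.
After changing its coordinates by units, $1/t$ is a monomial in them.
So its torus $T$ is a fiber bundle over a large circle $S^1\subset Z^\circ$.
Fix $t\in S^1$, and let $\delta\in H_2(U_t)$ be the class of the fiber of $T$.
Put $H=H^2(U_t)$ and $\Gamma=\pi_1(Z^\circ,t)$.

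The group $H^3(\pi^{-1}S^1)=H^1(S^1,\sH)$ is the group of coinvariants of $H$ for the loop $S^1$.
Evaluation on $T$ is induced by evaluation on $\delta$.
In particular $\delta\ne0$, by Lemma~\ref{class}.
There is an exact sequence
$$
H^1(Z,j_!\sH)\to H^1(S^1,\sH)\to H^2_c(Z^\circ,\sH).
$$
Its last term is the group of $\Gamma$-coinvariants of $H$, and the last map is the natural projection.
So every element $gh-h$, with $g\in\Gamma$ and $h\in H$, comes from the first term.
By Lemma~\ref{lift},
\begin{equation}\label{monodromy}
\iota(U)\ \text{ divides }\ h(g\delta-\delta)\quad\text{for all }g\in\Gamma,\ h\in H.
\end{equation}

Step~3. {\em Suppose that some component $S$ of $B_E$ dominates $\bar Z$.}
Then $U_t$ is an affine log Calabi--Yau surface with maximal boundary.
Let $\gamma_t$ be its torus class.
The curve $E_t$ has at most $9$ components, and the normalization of each meets $B_E$ in at most two points.
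So $S$ has degree $\le18$ over $\bar Z$.
Choose the stratum of Step~2 on $S$.
Then the fiber of $T$ consists of at most $18$ tori at corners of $U_t$.
Hence $\delta=k\gamma_t$ with $1\le|k|\le18$.

The group $\Gamma$ acts on $\gamma_t$ by signs, and we claim that the action is not trivial.
Write $\Omega=\omega_t\wedge dt$.
Up to a constant, the residue of $\Omega$ on $S$ is $(\int_{\gamma_t}\omega_t)\,dt$.
It is nonzero and has only simple poles, all of them over $\infty$.
If the action were trivial, then by Lemma~\ref{class} this form would descend to $\PP^1$.
But a nonzero form on $\PP^1$ cannot have just one simple pole.
So $g\delta-\delta=-2\delta$ for some $g$.
By~(\ref{monodromy}), $\iota(U)\le36\,\iota(U_t)$, which is bounded by induction.

Step~4. {\em Suppose that no component of $B_E$ dominates $\bar Z$.}
The curve $E_t$ is connected of arithmetic genus $1$, and its normalization has trivial canonical class.
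So $E_t$ is smooth, and it lies in the smooth locus of $F_t$.

The curve $B_E$ is the support of the fiber of $E\to\PP^1$ over $\infty$.
By (C) it is a cycle of rational curves $P_i$ in the smooth locus of $E$.
Their multiplicities $b_i$ in the fiber satisfy $b_{i-1}+b_{i+1}=-b_iP_i^2$.
So $\mu=\gcd(b_i,b_{i+1})$ does not depend on $i$ and divides every $b_i$.
Hence $\mu$ divides the degree of every divisor on $E_F$, and so $\mu\le9$.
The class $\delta$ is the tube over a union of $\mu$ disjoint simple closed curves in $E_t$.
Thus $\delta$ is the tube over $k\delta_0$, where $\delta_0\in H_1(E_t)$ is primitive and $1\le k\le9$.

Suppose that $g\delta_0\equiv\delta_0\pmod N$ for all $g\in\Gamma$.
Then $\delta_0/N$ is a $\C(t)$-point of order $N$ on the Jacobian of $E_F$.
The $j$-invariant is not constant, because the fiber over $\infty$ is a cycle.
So $\PP^1$ dominates the modular curve $X_1(N)$, which forces $N\le12$.
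Therefore the numbers $\xi(g\delta_0-\delta_0)$, with $\xi\in H^1(E_t)$ and $g\in\Gamma$, generate
an ideal $N\Z$ with $1\le N\le12$.

Finally, the cokernel of the residue map $H\to H^1(E_t)$ embeds in $H^3(F_t)$.
This group is finite, since $F_t$ is a rational homology manifold with $b_1=0$.
By (D) it is killed by a universal positive integer $e$.
So every $e\xi$ is a residue, and~(\ref{monodromy}) shows that $\iota(U)$ divides $ekN\le108\,e$.
\end{proof}

\section{Open problems}\label{open}

\begin{conj}
For every $n$, the torus indices of $n$-dimensional affine log Calabi--Yau varieties with maximal
boundary are bounded.
\end{conj}

Propositions~\ref{down}--\ref{conic} hold for all $n$.
So does Step~1 of the last proof, since canonical Fano varieties are bounded in each dimension \cite{B2}.
What remains is the semiexceptional case with $n\ge4$ and $1\le m\le n-2$.
There the boundaries of the fibers form a family of Calabi--Yau varieties, and a substitute
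for Steps~2--4 is needed.

We do not know the best constant in Theorem~\ref{bounded}.
We also do not know whether the threefold of Construction~\ref{const} has a homological section
in the sense of \cite{P}. We expect that it does not, and that its mirror carries a Brauer class of order $2$.

\begin{thebibliography}{KMMT}

\bibitem[A]{A} D.~Auroux, Mirror symmetry and T-duality in the complement of an anticanonical divisor,
J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[B]{B} C.~Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. 190 (2019), 345--463.

\bibitem[B2]{B2} C.~Birkar, Singularities of linear systems and boundedness of Fano varieties,
Ann. of Math. 193 (2021), 347--405.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, Existence of minimal models for
varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BLX]{BLX} H.~Blum, Y.~Liu, C.~Xu, Openness of K-semistability for Fano varieties,
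Duke Math. J. 171 (2022), 2753--2797.

\bibitem[Ch]{Ch} K.~Chan, SYZ mirror symmetry for toric varieties, arXiv:1412.7231.

\bibitem[Co]{Co} A.~B.~Coble, Associated sets of points, Trans. Amer. Math. Soc. 24 (1922), 1--20.

\bibitem[HK]{HK} P.~Hacking, S.~Keel, Mirror symmetry and cluster algebras,
Proceedings of the ICM, Rio de Janeiro 2018, Vol.~II.

\bibitem[HKt]{HKt} P.~Hacking, A.~Keating, Homological mirror symmetry for log Calabi--Yau surfaces,
Geom. Topol. 26 (2022), 3747--3833.

\bibitem[K]{K} J.~Koll\'ar, Singularities of the minimal model program, Cambridge University Press, 2013.

\bibitem[KMMT]{KMMT} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, H.~Takagi, Boundedness of canonical $\Q$-Fano 3-folds,
Proc. Japan Acad. Ser. A 76 (2000), 73--77.

\bibitem[L]{L} R.~Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.

\bibitem[NXY]{NXY} J.~Nicaise, C.~Xu, T.~Y.~Yu, The non-archimedean SYZ fibration,
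Compos. Math. 155 (2019), 953--972.

\bibitem[P]{P} D.~Pomerleano, Intrinsic mirror symmetry and categorical crepant resolutions, arXiv:2103.01200.

\bibitem[Sc]{Sc} F.~Scattone, On the compactification of moduli spaces for algebraic K3 surfaces,
Mem. Amer. Math. Soc. 70 (1987), no.~374.

\bibitem[Sh]{Sh} V.~V.~Shokurov, Existence and boundedness of $n$-complements, arXiv:2012.06495.

\bibitem[SYZ]{SYZ} A.~Strominger, S.-T.~Yau, E.~Zaslow, Mirror symmetry is T-duality,
Nuclear Phys. B 479 (1996), 243--259.

\bibitem[V]{V} J.-L.~Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard,
Invent. Math. 36 (1976), 295--312.

\bibitem[Y]{Y} H.~Yuan, An exact K\"ahler form on $(\C^*)^2$ without a global SYZ fibration, arXiv:2611.10532.

\end{thebibliography}

\end{document}
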